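# Weak Cubes of Minimal Sets with Zero Entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyland conjectured that a surface homeomorphism has positive topological entropy whenever its space of strictly ergodic sets, with the weak topology, contains a three-dimensional ball. We show that this fails on every compact surface, even for $C^\infty$ diffeomorphisms and with the Hilbert cube in place of the ball. We also determine which spaces occur as spaces of strictly ergodic sets. They are exactly the $F_{\sigma\delta}$ subsets of compact metric spaces, and every one of them occurs for a $C^\infty$ diffeomorphism of the two-torus with no periodic points and zero entropy.

## Section 0: Introduction

A compact invariant set is *strictly ergodic* if it is minimal and carries only one invariant probability measure. For a homeomorphism $f$ of a compact metric space $X$, let $\mathcal S(X,f)$ be the set of its strictly ergodic sets. Identifying each set with its measure gives $\mathcal S(X,f)$ the weak topology. Distinct points of this space are disjoint subsets of $X$. One therefore expects that a large $\mathcal S(X,f)$ inside a small $X$ requires complicated dynamics.

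The classical examples support this expectation. Mather ([M]) found balls of every finite dimension made of Denjoy minimal sets in area-preserving twist maps that lack an invariant circle of a given irrational rotation number. Boyland ([Bo]) found a Hilbert cube of strictly ergodic sets in the full two-shift $(\Sigma_2,\sigma)$. With a theorem of Katok, this gives such a cube for every $C^{1+\alpha}$ surface diffeomorphism of positive entropy. Boyland showed that the converse fails in dimensions three and higher. For surfaces he proposed the following ([Bo], Remark 3.6).

**Conjecture.** *If $f$ is a homeomorphism of a surface $M$ and $\mathcal S(M,f)$ contains a ball of dimension three, then $f$ has positive topological entropy.*

Dimension two is attained by the identity map. The conjecture agrees with later work showing that zero entropy is very restrictive on surfaces ([F-H], [L-T]). It also agrees with the exotic examples that we know. In an example of Avila, presented in [L], the minimal sets of a torus homeomorphism are Cantor sets that form a circle. Liu ([L]) gives area-preserving variants with uncountably many minimal sets. The Denjoy–Rees technique ([B-C-L]) produces large sets of invariant measures for minimal torus homeomorphisms, but there all the measures have the same support.

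The conjecture is false, and smoothness does not save it.

**Theorem 0.1.** *Every compact surface $M$ has a $C^\infty$ diffeomorphism $f$, supported in a disk, such that $f$ has zero topological entropy and $\mathcal S(M,f)$ contains a subspace homeomorphic to the Hilbert cube.*

On the torus, no topological property of $\mathcal S$ at all can force positive entropy, or even a periodic orbit.

**Theorem 0.2.** *For a topological space $E$ the following are equivalent.*

*(a) $E$ is homeomorphic to $\mathcal S(X,f)$ for some homeomorphism $f$ of a compact metric space $X$.*

*(b) $E$ is homeomorphic to an $F_{\sigma\delta}$ subset of a compact metric space.*

*(c) $E$ is homeomorphic to $\mathcal S(\mathbb T^2,f)$ for a $C^\infty$ diffeomorphism $f$ with no periodic points and zero topological entropy.*

*When $E$ is nonempty, the map in (c) can be chosen so that all of its minimal sets are strictly ergodic.*

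**Corollary 0.3.** *There is a $C^\infty$ diffeomorphism $f$ of $\mathbb T^2$ with zero entropy such that $\mathcal S(\mathbb T^2,f)$ is homeomorphic to $\mathcal S(\Sigma_2,\sigma)$. Every nonempty Polish space is the space of all minimal sets of some $C^\infty$ diffeomorphism of $\mathbb T^2$ with zero entropy.*

The diffeomorphisms are infinitely renormalizable. At each level, orbits travel around the torus and spend most of their time creeping through a vertical strip, which we call the gate. The main construction steers them inside the gate by a $C^\infty$-small perturbation. An orbit that enters at height $y$ visits other heights with prescribed frequencies and then returns to height $y$. The orbits we follow are free to cross one another, because each of them jumps over a fixed gap and so is not tied to an invariant curve.

Each point $\gamma\in E$ is given a home height $h(\gamma)$. The function $h$ is injective, and so in general it is discontinuous. The measures nevertheless depend continuously on $\gamma$, because orbits spend their time at the homes of nearby parameters, in proportions given by a partition of unity. The homes are ordered so that, from some level on, these excursions are trapped in any given neighborhood of $h(\gamma)$. This yields unique ergodicity. The level at which trapping begins depends on $\gamma$.

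The way we realize large return maps by small perturbations is due to Berger, Gourmelon and Helfter ([B-G-H]). Lemma 1.2 is a special case of their method, reproved here because we need to control the intermediate heights. The passage to a limit is in the spirit of [A-K], and a smooth map whose orbits skip a gap goes back to Hall's Denjoy attractor ([H]). The ordering of the homes adapts the classical Lusin scheme ([Ke], Theorem 7.9).

Section 1 contains the definitions and the elementary maps that we use. Section 2 contains the main construction, which is one step of inverse renormalization. Section 3 places the space $E$ on the circle of heights. Section 4 iterates the construction and proves the results stated above.

## Section 1: Preliminaries

Standard facts from ergodic theory can be found in [W]. We write $\mathcal M(X,f)$ for the compact metrizable space of invariant Borel probability measures. If a compact invariant set is uniquely ergodic, then the support of its measure is strictly ergodic, since every nonempty closed invariant subset carries an invariant measure. The one deep result we use is Katok's theorem ([K]): *a $C^2$ diffeomorphism of a closed surface with positive topological entropy has a hyperbolic periodic orbit.*

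**Lemma 1.1.** *The set $\mathcal S(X,f)$ is an $F_{\sigma\delta}$ subset of $\mathcal M(X,f)$.*

**Proof.** Let $u_1,u_2,\dots$ be dense in $C(X)$. Let $F_{i,j,n}$ be the set of invariant $\mu$ such that $n^{-1}\sum_{k<n}u_i\circ f^k$ varies by at most $1/j$ on the support of $\mu$. This condition says that $\mu\times\mu$ vanishes on a certain open set, so $F_{i,j,n}$ is closed. If $\mu\in\bigcap_{i,j}\bigcup_nF_{i,j,n}$, then any two invariant measures on its support agree on every $u_i$. So the support is strictly ergodic. The converse holds because Birkhoff averages on a uniquely ergodic set converge uniformly to a constant. ∎

Let $S^1=\mathbb R/\mathbb Z$. The *height* of a point $(x,y)$ of $\mathbb T^2$ or of $\mathbb R\times S^1$ is $y$. Arcs of $S^1$ have length less than one and are identified with real intervals. For a signed measure on $S^1$ or $\mathbb T^2$ put
$$\|\mu\|=\sup\Big\{\int u\,d\mu:\ |u|\le1,\ \operatorname{Lip}(u)\le1\Big\}.$$
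This norm gives the weak topology on probability measures. For a probability measure $\lambda$ on $S^1$ we have $\|\lambda\times\nu-\lambda\times\nu'\|=\|\nu-\nu'\|$. An *average* of a family of probability measures is its integral against a probability measure on the parameters.

Let $T(x,y)=(x+1,y)$. Let $\mathcal G$ be the group of $C^\infty$ diffeomorphisms of $\mathbb R\times S^1$ that commute with $T$. We fix a complete metric for its $C^\infty$ topology, and use the same letter for an element of $\mathcal G$ and the map it induces on $\mathbb T^2$. For an open set $O\subset S^1$, the closed subgroup $\mathcal G(O)$ consists of the maps that fix every point with height outside $O$.

Fix an odd increasing diffeomorphism $\zeta:(-1,1)\to\mathbb R$ with $\zeta(u)=u$ for $|u|\le 1/2$ and $\zeta(u)=\exp\exp(1/(1-u))$ near $u=1$. The functions $1/\zeta'$ and $\zeta/\zeta'$ are flat at $\pm1$. For an interval $B=(c-r,c+r)$ put $\zeta_B(y)=r\zeta((y-c)/r)$. Define smooth vector fields by
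$$Y_B=1/\zeta_B',\qquad Z_B=\zeta_B/\zeta_B'$$
on $B$, and by zero elsewhere. The field $Y_B$ is positive on $B$, is symmetric about $c$, and equals $1$ on the middle half of $B$. Flows are denoted by superscripts. In the coordinate $\zeta_B$, the map $Y_B^t$ is translation by $t$ and $Z_B^t$ is multiplication by $e^t$. Hence
$$Z_B^{-m}\,Y_B^t\,Z_B^m=Y_B^{e^{-m}t}.\tag{1.1}$$

A *move in $O$* is an element of $\mathcal G(O)$ of one of the following two kinds.

- A *horizontal move* is $(x,y)\mapsto(x+\psi(y),y)$, with $\psi$ smooth and zero outside $O$. Its *width* is $0$.
- A *vertical move* is $(x,y)\mapsto(x,Y_B^{\psi(x)}y)$, with $\psi$ smooth and $1$-periodic and $B\subset O$ an open arc, called its *band*. Its *width* is the length of $B$.

The inverse of a move is a move. A *word* is a finite sequence $G_1,\dots,G_r$ of moves. Its *partial products* are the maps $G_i\cdots G_1$ for $0\le i\le r$, and the last of these is its *product*.

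For $0<a\le1/8$, let $X_a$ be the $1$-periodic vector field equal to $cY_{(a,1-a)}$ on $[0,1]$, where $c>0$ is chosen so that
$$\int_{2a}^{1-2a}\frac{dx}{X_a(x)}=\frac12.\tag{1.2}$$
It is even and vanishes exactly on $[-a,a]+\mathbb Z$. For a smooth $\chi:S^1\to[0,1]$, the *gate map* $g_{a,\chi}\in\mathcal G$ is
$$g_{a,\chi}(x,y)=(X_a^{\chi(y)}x,\ y).$$
Its *gate* is the strip $|x|\le a$ in $\mathbb T^2$, and its *safe strip* is $|x|\le2a$.

For $\epsilon>0$ let $T_\epsilon(x,y)=(x+\epsilon,y)$. For $G\in\mathcal G$, let $G^\epsilon$ be the conjugate of $G$ by $(x,y)\mapsto(\epsilon x,y)$. It commutes with $T_\epsilon$. For a diffeomorphism $\Lambda$ of $\mathbb R\times S^1$ put
$$\partial\Lambda=\Lambda T_\epsilon\Lambda^{-1}T_\epsilon^{-1}.$$

**Lemma 1.2.** *Let $G$ be a move in $O$ and let $S\subset\mathbb R$ be a compact interval with interior. For all small $\epsilon$ there is a diffeomorphism $\Lambda$ of $\mathbb R\times S^1$ with the following properties.*

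*(a) $\Lambda$ is the identity to the left of $S$ and at heights outside $O$. It equals $G^\epsilon$ to the right of $S$.*

*(b) $\Lambda$ changes $x$ by $O(\epsilon)$ and changes heights by at most the width of $G$.*

*(c) $\partial\Lambda$ is supported within $O(\epsilon)$ of $S\times S^1$, and tends to the identity in $C^\infty$ as $\epsilon\to0$.*

**Proof.** Let $b$ be a smooth function that rises from $0$ to $1$, with $b'$ supported in the interior of $S$. For a horizontal move take $\Lambda(x,y)=(x+\epsilon b(x)\psi(y),y)$. Here $\Lambda$ itself tends to the identity.

For a vertical move, let $\omega$ be a smooth function supported in $S$ and equal to $1$ near the support of $b'$. Put $m(x)=\epsilon^{-1/2}\omega(x)$ and
$$\Lambda(x,y)=\big(x,\ Z_B^{-m(x)}Y_B^{\,b(x)\psi(x/\epsilon)}y\big).$$
Parts (a) and (b) are immediate. By (1.1),
$$\partial\Lambda(x,y)=\big(x,\ Y_B^{\,t(x)}Z_B^{\,m(x-\epsilon)-m(x)}y\big),\qquad t(x)=e^{-m(x)}\big(b(x)-b(x-\epsilon)\big)\psi(x/\epsilon).$$
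The exponent of $Z_B$ is $O(\epsilon^{1/2})$ in every $C^r$ norm. For small $\epsilon$ we have $\omega=1$ on the support of $t$, so the $C^r$ norm of $t$ is $O(\epsilon^{-r}e^{-1/\sqrt\epsilon})$. This proves (c). ∎

**Lemma 1.3.** *Let $\eta>0$.*

*(a) Suppose that $\chi$ has compact support in $O$. Then $g_{a,\chi}$ is the product of a word of moves in $O$, each of width less than $\eta$, whose partial products change heights by less than $\eta$.*

*(b) Let $A\subset O$ be a closed arc and let $p:A\to A$ be smooth. There is a word of moves in $O$, each of width less than $\eta$, with the following property. For every $y\in A$, the product sends $(0,y)$ to height $p(y)$, and every partial product sends it to a height between $y$ and $p(y)$.*

**Proof of (a).** Take a small $\ell<\eta/4$. Write $\chi=\sum\chi_j$, where $\chi_j$ is supported in $|y-y_j|\le a\ell/2$ and the arc $B_j=\{|y-y_j|<2\ell\}$ lies in $O$. Then $g_{a,\chi}$ is the product of the maps $g_{a,\chi_j}$, each of which preserves heights. It is enough to write $W=g_{a,\chi_j}$ as a product of moves in $B_j$.

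Use the coordinates $u=x-1/2$ and $v=(y-y_j)/\ell$. The map $W$ is supported in the rectangle $|u|\le1/2-a$, $|v|\le a/2$ and its translates by $T$. Let $H$ be a horizontal move in $B_j$ with $\psi=v$ for $|v|\le1$. Let $V$ be a vertical move with band $B_j$ and with $\psi=-\ell u$ for $|u|\le(1-a)/2$. Since $Y_{B_j}=1$ for $|v|\le1$, the map $R=HVH$ acts on the rectangle by
$$(u,v)\mapsto(u+v,v)\mapsto(u+v,-u)\mapsto(v,-u).$$
In the coordinate $u$, the field $X_a$ is the even field $cY$, where $Y=Y_{(a-1/2,\,1/2-a)}$. So $RWR^{-1}$ is supported in the rotated rectangle and its translates, and on that rectangle it is
$$(u,v)\mapsto\big(u,\ Y^{-c\chi_j(y_j+\ell u)}v\big).$$
Thus $RWR^{-1}$ is a vertical move $V'$ with band $|v|<1/2-a$, and $W=R^{-1}V'R$.

**Proof of (b).** Begin with a horizontal move such that $\psi(y)=y$ on $A$. It sends $(0,y)$ to $(y,y)$.

Let $\omega_1,\dots,\omega_k$ be a smooth partition of unity on $A$ and let $m$ be a positive integer. Starting from $p_0(y)=y$, add the functions $\omega_j(y)(p(y)-y)/m$ one at a time for $j=1,\dots,k$, and go through this list $m$ times. This gives smooth functions $p_0,p_1,\dots,p_{km}=p$, all lying between $y$ and $p(y)$. Take the supports of the $\omega_j$ short and $m$ large. Then for each $i$ there is an arc $B_i\subset O$ of length less than $\eta$ whose middle half contains $p_{i-1}(y)$ and $p_i(y)$ whenever these two values differ.

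Since $A$ has length less than one, $p_i-p_{i-1}$ extends to a smooth $1$-periodic function $\psi$. The vertical move with this $\psi$ and band $B_i$ sends $(y,p_{i-1}(y))$ to $(y,p_i(y))$ for every $y\in A$. ∎

## Section 2: The main construction

The data for this section are as follows.

- $O$ is either $S^1$ or an open arc, and $A\subset O$ is a closed arc.
- $g=g_{a,\chi}$ is a gate map with $\chi=1$ on $O$. Its safe strip is $\Delta$, and $\lambda$ is normalized Lebesgue measure on $[-a,a]$.
- $\kappa$ is a continuous map from $A$ to the probability measures on $A$.
- $\chi':S^1\to[0,1]$ is smooth, with compact support in $O$.

The theorem says that a small perturbation of $g$ has another gate map as its return map, and that between returns the heights follow $\kappa$.

**Theorem 2.** *Let $\eta>0$ and let $\mathcal U$ be a neighborhood of $g$ in $\mathcal G$. There are a gate map $g'=g_{a',\chi'}$ with safe strip $\Delta'$, a closed neighborhood $\mathcal V$ of $g'$ in $\mathcal G(O)$, a constant $L\ge1$, and a continuous map $\Theta:\mathcal V\to\mathcal U$ such that the following hold for every $\phi\in\mathcal V$ and $F=\Theta(\phi)$.*

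*(1) At heights outside $O$, the map $F$ preserves heights, and it fixes the points where $\chi=0$. The set $S^1\times O$ is partitioned into orbit segments $P(w)$, $w\in S^1\times O$, called* passes. *Each pass has at least three points, and $F$ sends the last point of $P(w)$ to the first point of $P(\phi w)$. Write $P(K')=\bigcup_{w\in K'}P(w)$.*

> *(a) Every compact $F$-invariant set $K\subset S^1\times O$ equals $P(K')$ for a compact $\phi$-invariant set $K'$. If $K$ is a periodic orbit, then $K'$ is a periodic orbit of smaller period, and $K'$ is hyperbolic exactly when $K$ is.*
>
> *(b) $P(w)$ contains a point of $\Delta$ with the same height as $w$.*
>
> *(c) If $w$ and $\phi(w)$ lie in $\Delta'$, then $P(w)\subset\Delta$. The hypothesis holds whenever $w=(0,y)$.*

*(2) There is an injective $L$-Lipschitz map $\mathsf P$ from the probability measures on $\mathbb T^2$ to themselves with the following properties.*

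> *(a) $\mathsf P$ sends an average of measures to an average of their images. For $w\in S^1\times O$, the measure $\mathsf P\delta_w$ is supported in $P(w)$.*
>
> *(b) Let $K'\subset\Delta'\cap(S^1\times O)$ be compact and $\phi$-invariant. Then $P(K')$ is a compact $F$-invariant subset of $\Delta$. Every invariant probability measure on it is $\mathsf P\mu'$ for an invariant probability measure $\mu'$ on $K'$.*

*(3) Let $w\in\Delta'$ have height $y\in A$.*

> *(a) All heights in $P(w)$ are within $\eta$ of the smallest subarc of $A$ containing $y$ and the support of $\kappa(y)$.*
>
> *(b) $\|\mathsf P\delta_w-\lambda\times\kappa(y)\|\le\eta$.*

We may assume that $\eta<1/4$, and it is enough to obtain (3) with $10\eta$ in place of $\eta$. We choose a word first, then $\epsilon$, and then $\mathcal V$.

**The word.** Fix an integer $k>1/\eta$. Let $q_y:(0,1)\to A$ be the nondecreasing function that carries Lebesgue measure to $\kappa(y)$. It depends continuously on $y$ in $L^1$. For $1\le i\le k$, let $\bar p_i(y)$ be its mean over $((i-1)/k,i/k)$. Then $\bar p_i$ is continuous, and $\bar p_i(y)$ lies in the convex hull of the support of $\kappa(y)$. Since $q_y$ is monotone,
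$$\Big\|k^{-1}\sum_{i=1}^k\delta_{\bar p_i(y)}-\kappa(y)\Big\|\le1/k.$$
Choose smooth maps $p_i:A\to A$ within $\eta$ of $\bar p_i$, and repeat the list $k$ times to get $p_1,\dots,p_{k^2}$. Divide $[-a,a]$ into $k^2$ equal *blocks*, and let $\lambda_i$ be normalized Lebesgue measure on the $i$th block. A run of $k$ blocks has length less than $\eta$, so
$$\Big\|k^{-2}\sum_{i=1}^{k^2}\lambda_i\times\delta_{p_i(y)}-\lambda\times\kappa(y)\Big\|\le3\eta.\tag{2.1}$$

Let $\mathbf w_i$ be the word given by Lemma 1.3 (b) for $p_i$. Choose $a'\le1/8$ so small that, for $|x|\le2a'$, every partial product of every $\mathbf w_i$ sends $(x,y)$ and $(0,y)$ to heights less than $\eta$ apart. This determines $g'$. Let $\mathbf v$ be the word given by Lemma 1.3 (a) for $g'$. Let $G_1,\dots,G_r$ be the concatenation
$$\mathbf w_1,\ \mathbf w_1^{-1},\ \dots,\ \mathbf w_{k^2},\ \mathbf w_{k^2}^{-1},\ \mathbf v,$$
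where $\mathbf w^{-1}$ lists the inverse moves in reverse order. Its product is $g'$.

Choose disjoint compact intervals $S_1<\dots<S_{r+1}$ in $(-a,a)$ as follows. Those belonging to the moves of $\mathbf w_i$ lie in the interior of the initial fraction $\eta$ of the $i$th block. Those belonging to $\mathbf w_i^{-1}$ lie in the interior of its final fraction $\eta$. The remaining ones lie in the interior of the final fraction $\eta$ of the last block.

**The map $\Theta$.** For $i\le r$, let $\Lambda_i$ be given by Lemma 1.2 for $G_i$ and $S_i$. For $\phi\in\mathcal G(O)$ near $g'$, put $\xi=\phi g'^{-1}$ and
$$\Lambda_{r+1}(z)=z+b(x)\big(\xi^\epsilon(z)-z\big),\qquad z=(x,y),$$
where $b$ rises smoothly from $0$ to $1$ inside $S_{r+1}$. For fixed $\epsilon$ this is a diffeomorphism when $\phi$ is close enough to $g'$. It depends continuously on $\phi$, and it is the identity when $\phi=g'$. We require $\xi$ to move points by less than $\eta$.

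Let $\Lambda=\Lambda_{r+1}\cdots\Lambda_1$. It is the identity to the left of $S_1$, and it equals $\phi^\epsilon$ to the right of an $O(\epsilon)$-neighborhood of $S_{r+1}$. For $i<j$, the map $\Lambda_j$ is the identity on the support of $\partial\Lambda_i$ and so commutes with it. By induction,
$$\partial\Lambda=\partial\Lambda_1\cdots\partial\Lambda_{r+1}.$$
In particular $\partial\Lambda$ is supported in $(-a,a)\times S^1$. Let $D\in\mathcal G(O)$ be its periodic extension. Let $F_0$ be the time one map of the horizontal vector field $\chi(y)(X_a(x)+\epsilon)$, and define
$$\Theta(\phi)=F=DF_0 .$$

The number $N=\int_0^1dx/(X_a+\epsilon)$ is continuous in $\epsilon$, and $\epsilon N\to2a$ by dominated convergence. We can therefore let $\epsilon\to0$ through values for which $N$ is an odd integer. By Lemma 1.2 (c), $\Theta(g')\to g$. So if $\epsilon$ is small and $\mathcal V$ is then taken small, $\Theta$ is a continuous map from $\mathcal V$ to $\mathcal U$. We take $\mathcal V$ closed and bounded in the $C^1$ norm.

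**Proof of (1).** The first sentence is clear from the definition of $F$.

Let $\theta$ be the solution of $\theta'=X_a(\theta)+\epsilon$ with $\theta(0)=0$. It is odd, and
$$\theta(s+N)=\theta(s)+1,\qquad\theta(N/2)=1/2,\qquad\theta(s)=\epsilon s\ \text{ for }|s|\le a/\epsilon.$$
Moreover $N/2-a/\epsilon\to\infty$, because $\int_a^{1/2}dx/X_a$ diverges. Put $\vartheta(s,y)=(\theta(s),y)$. Let $\hat\Lambda$ be $\Lambda$ written in the coordinate $s=x/\epsilon$, and put
$$\Phi=\vartheta\hat\Lambda .$$
Then $\Phi=\vartheta$ at points that $\Phi$ sends to $x\le-a+\epsilon$, and $\Phi=\vartheta\phi$ at points that it sends to $x\ge a$. At heights in $O$ we have $\vartheta T\vartheta^{-1}=F_0$. Since $\vartheta$ is the scaling by $\epsilon$ over the gate, it follows that $\Phi T\Phi^{-1}=\partial\Lambda\circ F_0$ at those heights. Hence
$$F\Phi(z)=\Phi T(z)\quad\text{if $z$ has height in $O$ and $\Phi T(z)$ has }|x|<1-a.\tag{2.2}$$

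For $w\in\mathbb T^2$ choose a lift $\tilde w$, and put $z_j=\Phi T^j\tilde w$ for $j\in\mathbb Z$. Suppose that $w$ has height in $O$. Then $(z_j)$ is an orbit of $\partial\Lambda\circ F_0$ running from $x=-\infty$ to $x=+\infty$. This map sends each of the sets $x\ge-1/2$ and $x\ge1/2$ into itself. So the points $z_j$ with $-1/2\le x<1/2$ are consecutive, and we let $P(w)$ be their projection to $\mathbb T^2$. It is an orbit segment of $F$ by (2.2), and it has $N+O(1)$ points. The passes partition $S^1\times O$ because $\Phi$ is a bijection of $\mathbb R\times O$.

Let $w^*$ be the lift of $w$ with $-N/2\le s<1-N/2$. The first point of $P(w)$ is $\vartheta(w^*)$. The point following the last one is
$$\vartheta T^N\big((\phi w)^*\big)=T\vartheta\big((\phi w)^*\big),$$
which projects to the first point of $P(\phi w)$.

We record one more fact, which holds for every $w\in\mathbb T^2$:

> (2.3) Exactly one $z_j$ lies in the strip $-a\le x<-a+\epsilon$, and it is $(\epsilon s,y)$ for a lift $(s,y)$ of $w$.

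This proves (1b). In (1a), the set $K'$ is the image of $K\cap\{-a\le x\le-a+\epsilon\}$ under $(x,y)\mapsto(x/\epsilon,y)$, so it is compact. If $P(w)$ has $n$ points, then (2.2) gives $F^n\vartheta=\vartheta T^n\phi$ near $w^*$. Therefore the derivatives along corresponding periodic orbits are conjugate. This proves (1a).

For (1c), consider a point of $P(w)$ outside the gate. It is $\vartheta(s,y)$, where $(s,y)$ is a lift of $w$ or of $\phi(w)$. So $s$ is within $2a'\le1/4$ of an integer. By (1.2), the set $\theta^{-1}((2a,1-2a))$ is an interval of length less than $1/2$ centered at $N/2$. Since $N$ is odd, neither this interval nor its negative contains $s$. Thus the point lies in $\Delta$. Finally $g'$ fixes every point $(0,y)$, so $\phi(0,y)\in\Delta'$ when $\mathcal V$ is small.

**Proof of (2).** Let $\beta:\mathbb R\to[0,1]$ be a Lipschitz function of $x$ that equals $1$ on $[-2a,2a]$ and vanishes outside $[-1/3,1/3]$. For $w\in\mathbb T^2$, let $e(w)$ be the projection to $\mathbb T^2$ of $\sum_j\beta(z_j)\delta_{z_j}$. Put $e(\mu)=\int e(w)\,d\mu(w)$, and let $\mathsf P\mu$ be $e(\mu)$ divided by its total mass. Part (2a) follows from the definition.

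By (2.3), the restriction of $e(\mu)$ to the strip $-a\le x<-a+\epsilon$ is a copy of $\mu$. So $\mathsf P$ is injective and $e(\mu)$ has mass at least one.

Suppose that $|u|\le1$ and $\operatorname{Lip}(u)\le1$. The function $w\mapsto\int u\,de(w)$ is the periodization of $(\beta u)\circ\Phi$. Its supremum and its Lipschitz constant are therefore bounded by some $L_0\ge1$ that is independent of $u$ and of $\phi\in\mathcal V$. Hence $\|e(\mu)-e(\mu')\|\le L_0\|\mu-\mu'\|$. Normalizing measures of mass at least one costs a factor of at most two, so we may take $L=2L_0$.

In (2b), part (1c) gives $P(K')\subset\Delta$. Thus $P(K')$ is the projection of $\Phi(\tilde K')\cap\{|x|\le2a\}$, where $\tilde K'$ is the full lift of $K'$, and so it is compact. For $w\in K'$, the measure $e(w)$ is counting measure on $P(w)$. The first return map of $F$ to the strip in (2.3) is $\phi$. So an invariant probability measure on $P(K')$ restricts on that strip to a multiple of an invariant probability measure $\mu'$ on $K'$. By invariance, it equals $\mathsf P\mu'$.

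**Proof of (3).** Take $\tilde w=(s,y)$ with $|s|\le2a'$. By the choice of the words and of $a'$, all the points $G_i\cdots G_1(\tilde w)$ have heights within $2\eta$ of the subarc in (3a). The same holds for $T^j\tilde w$, since moves commute with $T$.

The intervals $S_i$ are a fixed distance apart, and each $\Lambda_i$ changes $x$ by $O(\epsilon)$. So for each $j$ there is an $i$ such that $\Lambda_r\cdots\Lambda_1$ acts on $(\epsilon(s+j),y)$ as
$$\Lambda_i\,G_{i-1}^\epsilon\cdots G_1^\epsilon .$$
Each of $\Lambda_i$ and $\Lambda_{r+1}$ changes heights by less than $\eta$. This proves (3a) with $4\eta$.

Since $\epsilon N\to2a$, all but $o(1/\epsilon)$ of the points of the pass lie in the gate. There $z_j$ has weight one and first coordinate $\epsilon j+O(\epsilon)$. Suppose that $\epsilon j$ lies in the $i$th block, outside its initial and final fractions $\eta$. Then the height of $z_j$ is that of the image of $\tilde w$ under the product of $\mathbf w_i$, which is within $\eta$ of $p_i(y)$. Therefore
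$$\Big\|\mathsf P\delta_w-k^{-2}\sum_i\lambda_i\times\delta_{p_i(y)}\Big\|\le5\eta+o(1)$$
as $\epsilon\to0$, uniformly in $w$. With (2.1) this gives (3b). ∎

## Section 3: Placing a space on the circle

Let $E$ be a nonempty $F_{\sigma\delta}$ subset of a compact metric space, and let $Q$ be its closure, with metric $d$. Let $I=[0,1/10)\subset S^1$. The closed $\rho$-neighborhood of an interval $J$ is denoted $J^\rho$.

**Lemma 3.** *There are maps $h:E\to I$ and $\pi:S^1\to E$ with the following properties.*

*(a) $\pi\circ h$ is the identity, and $\pi$ is continuous from the right.*

*(b) Each $\gamma\in E$ has a decreasing sequence of closed intervals $J\ni h(\gamma)$, called its* traps. *Each trap comes with a number $\rho>0$ such that $J^\rho\subset I$, and the diameters of the sets $\pi(J^\rho)$ tend to zero along the sequence. Moreover, if $y\in J^\rho$ and $\gamma'\in E$ satisfy*
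$$d(\gamma',\pi y)<\rho\quad\text{and}\quad h(\gamma')<h(\pi y)+\rho,$$
*then $h(\gamma')\in J$.*

*(c) For each $r>0$ there are a finite set $\Gamma\subset E$ and a continuous map $\nu$ from $Q$ to the probability measures on $h(\Gamma)$ with the following property. If $h(\gamma')$ is an atom of $\nu(q)$, then $d(\gamma',q)<r$. If in addition $q\in E$, then $h(\gamma')<h(q)+r$.*

**Proof of (a).** Write $E=\bigcap_{k\ge1}F_k$, where each $F_k\subset Q$ is $\sigma$-compact. We define $\sigma$-compact sets $Q_s$ for finite sequences $s$ of positive integers, starting from $Q_\emptyset=Q$. Given $Q_s$, write
$$Q_s\cap F_{|s|+1}=\bigcup_{j\ge1}C_{sj},$$
where the $C_{sj}$ are compact, possibly empty, and of diameter at most $2^{-|s|}$. Put $Q_{sj}=C_{sj}\setminus\bigcup_{i<j}C_{si}$.

The set $E_s=E\cap Q_s$ is the disjoint union of the sets $E_{sj}$. So every point of $E$ has an infinite sequence as its *address*. Call $s$ *occupied* if $E_s\ne\emptyset$. Suppose that all initial segments $s$ of some infinite sequence are occupied. Since $C_{sj}\subset Q_s\subset C_s$, these sets shrink to a single point, and that point lies in every $F_k$. So the sequence is the address of exactly one point of $E$.

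Put $I_\emptyset=I$. In the interior of each $I_s$ choose nonempty intervals $I_{s1},I_{s2},\dots$ of the form $[\,\cdot\,,\cdot\,)$, ordered from left to right, with disjoint closures contained in that interior, and with lengths at most $2^{-|s|}$. Let $h(\gamma)$ be the common point of the intervals $I_s$ along the address of $\gamma$. The map $h$ is injective.

For each occupied $s$, choose $\gamma_s$ in the first nonempty set $E_{sj}$. Define $\pi=h^{-1}$ on $h(E)$. For any other $y\in I$ there is a longest occupied $s$ with $y\in I_s$, and we put $\pi(y)=\gamma_s$. Outside $I$ put $\pi=\gamma_\emptyset$.

For occupied $s$ we have $\pi(I_s)\subset E_s$. So $\pi$ is continuous at the points of $h(E)$. At any other point $y$ it is constant on some interval $[y,y+t)$, because the intervals are half-open and, among the $I_{sj}$ to the right of $y$, there is a first one if there are any.

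**Proof of (b).** For each initial segment $sj$ of the address of $\gamma$, let $J$ be the smallest closed interval containing $I_{s1},\dots,I_{sj}$. These intervals decrease as the segment lengthens.

Put $C=C_{s1}\cup\dots\cup C_{sj}$, a compact subset of $Q_s$. Let $C^-$ be the union of the sets $C_{ti}$ such that $tk$ is an initial segment of $s$ for some $k>i$. This is a finite union, so $C^-$ is compact. It is disjoint from $Q_s$, and it contains every $\gamma'\in E$ for which $h(\gamma')$ is to the left of $I_s$. Choose $\rho$ less than the distance from $C$ to $C^-$, and so small that $J^\rho$ lies in $I_s$ and to the left of $I_{s,j+1}$.

If $y\in J^\rho$, then $\pi(y)\in E_{s1}\cup\dots\cup E_{sj}$. Hence $\pi(y)\in C$ and $h(\pi y)\in J$. Let $\gamma'$ be as in the statement. The first inequality gives $\gamma'\notin C^-$, so $h(\gamma')$ is not to the left of $I_s$. The second shows that $h(\gamma')$ is not to the right of $J^\rho$. Therefore $h(\gamma')\in I_{si}$ for some $i\le j$. Finally $\pi(J^\rho)\subset E_s$, and the diameter of $E_s$ tends to zero.

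**Proof of (c).** Cover $Q$ by finitely many nonempty open sets $U_i$ of diameter less than $r$, and let $\omega_i$ be a subordinate partition of unity. Choose $\gamma_i\in U_i\cap E$ with $h(\gamma_i)<\inf_{U_i\cap E}h+r$. Put $\nu(q)=\sum_i\omega_i(q)\delta_{h(\gamma_i)}$. ∎

## Section 4: The diffeomorphism and its minimal sets

We keep the notation of Section 3 and treat two cases together.

- In the *torus case*, $O_n=S^1$ and $\chi_n=1$ for all $n$. The arc $A_n$ is $[-1/5,3/5]$ for odd $n$ and $[-3/5,1/5]$ for even $n$.
- In the *annulus case*, $O_n=\{|y|<1/4+2^{-n-3}\}$ for $n\ge0$. The function $\chi_n$ equals $1$ on $O_n$ and has compact support in $O_{n-1}$. The arc $A_n$ is $[-1/5,1/5]$.

In both cases $I\subset A_n\subset O_n$.

Start with $g_1=g_{1/8,\chi_1}$, with $\mathcal V_1=\mathcal G(O_0)$, and with $\nu_1,\Gamma_1$ given by Lemma 3 (c) for $r_1=1/2$. At stage $n$ we have a gate map $g_n$ with cutoff $\chi_n$, a closed neighborhood $\mathcal V_n$ of it in $\mathcal G(O_{n-1})$, the objects $r_n,\nu_n,\Gamma_n$, and the maps $\Theta_k$ and constants $L_k$ for $k<n$. Let $\Delta_n$ be the safe strip of $g_n$, and let $\lambda_n$ be normalized Lebesgue measure on the interval defining its gate. We make four choices.

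(i) If $d(q,q')\ge2r_n$, then $\nu_n(q)$ and $\nu_n(q')$ have disjoint supports. By compactness there is $d_n\in(0,1]$ with $\|\nu_n(q)-\nu_n(q')\|\ge d_n$ for all such pairs. Choose $\eta_n>0$ with
$$L_1\cdots L_{n-1}\,\eta_n\le\tfrac1{10}\,2^{-n}\min(d_1,\dots,d_n).$$

(ii) Choose $r_{n+1}\le r_n/2$ such that $d(q,q')<r_{n+1}$ implies $\|\nu_n(q)-\nu_n(q')\|\le\eta_n$. Let $\nu_{n+1},\Gamma_{n+1}$ be given by Lemma 3 (c) for $r_{n+1}$.

(iii) Put
$$\kappa_n(y)=\frac1{t_n}\int_y^{y+t_n}\nu_n(\pi u)\,du .$$
This is continuous in $y$. Since $\pi$ is continuous from the right, we can choose $0<t_n\le2^{-n}$ so that $\|\kappa_n(h\gamma)-\nu_n(\gamma)\|\le\eta_n$ for all $\gamma\in\Gamma_{n+1}$.

(iv) Apply Theorem 2 to $O_n,A_n,g_n,\kappa_n,\chi_{n+1}$ and $\eta_n$, with $\mathcal U\cap\mathcal G(O_{n-1})\subset\mathcal V_n$. This gives $g_{n+1}$, $L_n$ and a continuous map $\Theta_n:\mathcal V_{n+1}\to\mathcal V_n$. Shrink $\mathcal V_{n+1}$ so that $\Theta_k\cdots\Theta_n(\mathcal V_{n+1})$ has diameter at most $2^{-n}$ for every $k\le n$.

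For fixed $k$, the sets in (iv) decrease with $n$. Their closures meet in one point $\phi_k\in\mathcal V_k$, and by continuity $\phi_k=\Theta_k(\phi_{k+1})$. Our diffeomorphism is
$$f=\phi_1 .$$
Let $P_n$ and $\mathsf P_n$ be the passes and the operator that Theorem 2 associates with $\phi_n=\Theta_n(\phi_{n+1})$.

**Proposition 4.1.** *There is a continuous injection $\mu$ from $Q$ to the probability measures on $\mathbb T^2$ such that the following hold.*

*(a) For every $\gamma\in E$, the measure $\mu(\gamma)$ is $f$-invariant and its support is strictly ergodic.*

*(b) In the torus case, these supports are the only minimal sets of $f$.*

*(c) The map $f$ has zero topological entropy. In the torus case it has no periodic points.*

**The measures.** For $k\le n$ put
$$\mu_{k,n}(q)=\mathsf P_k\cdots\mathsf P_{n-1}\big(\lambda_n\times\nu_n(q)\big).$$
This is continuous in $q$. The measure $\lambda_{n+1}\times\nu_{n+1}(q)$ is an average of point masses at points of $\Delta_{n+1}$ with heights $h(\gamma)$, where $\gamma\in\Gamma_{n+1}$ and $d(\gamma,q)<r_{n+1}$. By Theorem 2 (2a) and (3b), together with (ii) and (iii),
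$$\big\|\mathsf P_n\big(\lambda_{n+1}\times\nu_{n+1}(q)\big)-\lambda_n\times\nu_n(q)\big\|\le3\eta_n .$$
So (i) gives $\|\mu_{k,n+1}(q)-\mu_{k,n}(q)\|\le\frac3{10}2^{-n}d_k$. Hence $\mu_{k,n}$ converges uniformly as $n\to\infty$ to a continuous map $\mu_k$. We have $\mu_k=\mathsf P_k\mu_{k+1}$, and
$$\|\mu_k(q)-\lambda_k\times\nu_k(q)\|\le\tfrac3{10}d_k,\qquad\|\mu_1(q)-\mu_{1,n}(q)\|\le\tfrac35\,2^{-n}.\tag{4.1}$$

Put $\mu=\mu_1$. If $q\ne q'$, choose $k$ with $d(q,q')\ge2r_k$. Then $\mu_k(q)\ne\mu_k(q')$ by (i) and (4.1). The operators $\mathsf P_n$ are injective, so $\mu(q)\ne\mu(q')$.

Parts (a) and (b) both rest on the following estimate.

> (4.2) If $w\in\Delta_{n+1}$ has height $y\in A_n$, then $\mathsf P_1\cdots\mathsf P_n\delta_w$ is within $2^{-n}$ of an average of the measures $\mu(\pi u)$, $y\le u\le y+t_n$.

Indeed, by Theorem 2 (3b) and (i), this measure is within $2^{-n}/10$ of $\mathsf P_1\cdots\mathsf P_{n-1}(\lambda_n\times\kappa_n(y))$. The latter is an average of the measures $\mu_{1,n}(\pi u)$, and (4.1) applies to each of them.

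**Proof of (a).** Let $J$ be a trap of $\gamma$, with constant $\rho$. Put
$$\tau_n=\sum_{m\ge n}\eta_m,\qquad R_n=\Delta_n\cap(S^1\times J^{\tau_n}).$$
We consider only $n$ so large that $r_n<\rho$ and $\tau_n+2^{-n}<\rho$. If $y\in J^{\tau_{n+1}}$, then $[y,y+t_n]\subset J^\rho$. By Lemma 3 (b) and (c), the measure $\kappa_n(y)$ is then supported in $J$. So Theorem 2 (1c) and (3a) give
$$w\in R_{n+1}\ \text{ and }\ \phi_{n+1}(w)\in\Delta_{n+1}\quad\Longrightarrow\quad P_n(w)\subset R_n.\tag{4.3}$$

Let $\Omega_n$ be the compact set of points whose full $\phi_n$-orbit lies in $R_n$. We claim that it is nonempty. Take $m>n$ and $w=(0,h(\gamma))$. By (4.3) and Theorem 2 (1c), the pass $P_m(w)$ is an orbit segment of $\phi_m$ in $R_m$ with at least three points. Also by (4.3), an orbit segment with $p$ points in $R_{k+1}$ yields one with at least $3(p-1)$ points in $R_k$. Letting $m\to\infty$, we find arbitrarily long orbit segments of $\phi_n$ in $R_n$. The claim follows by compactness.

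By (4.3) we have $P_n(\Omega_{n+1})\subset\Omega_n$. By Theorem 2 (2b), the sets $P_1\cdots P_n(\Omega_{n+1})$ are therefore a decreasing sequence of nonempty compact $f$-invariant sets. Let $K(J)$ be their intersection.

Let $\mu'$ be an invariant probability measure on $K(J)$. Applying Theorem 2 (2b) $n$ times, and then (2a), we see that $\mu'$ is an average of measures $\mathsf P_1\cdots\mathsf P_n\delta_w$ with $w\in\Omega_{n+1}$. Using (4.2) and letting $n\to\infty$, we obtain
$$\|\mu'-\mu(\gamma)\|\le\sup\{\|\mu(q)-\mu(\gamma)\|:\ q\in\pi(J^\rho)\}.$$

As $J$ runs through the traps of $\gamma$, the sets $K(J)$ decrease. The right side tends to zero, because the sets $\pi(J^\rho)$ shrink to $\gamma$. So $\bigcap_JK(J)$ is a nonempty compact invariant set whose only invariant probability measure is $\mu(\gamma)$. The support of that measure is strictly ergodic.

**Proof of (b).** Let $K_1$ be a minimal set of $f$. Theorem 2 (1a) gives nonempty compact $\phi_n$-invariant sets $K_n$ with $K_n=P_n(K_{n+1})$. Let $H_n$ be the set of heights of the points of $K_n\cap\Delta_n$. By Theorem 2 (1b), these compact sets are nonempty and $H_{n+1}\subset H_n$. Choose $y\in\bigcap H_n$, and choose $w_n\in K_{n+1}\cap\Delta_{n+1}$ at height $y$.

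The measures $\mathsf P_1\cdots\mathsf P_n\delta_{w_n}$ are supported in $K_1$. Since $A_1\cup A_2=S^1$, we have $y\in A_n$ for infinitely many $n$. Along those $n$ the measures converge to $\mu(\pi y)$, by (4.2) and the right continuity of $\pi$. So $K_1$ contains the support of $\mu(\pi y)$, and by minimality it equals that support.

**Proof of (c).** By Theorem 2 (1a), a periodic orbit of $\phi_n$ in $S^1\times O_n$ comes from a periodic orbit of $\phi_{n+1}$ of smaller period. The periods cannot decrease forever. So in the torus case $f$ has no periodic orbit.

In the annulus case the descent ends at a periodic orbit of some $\phi_n$ outside $S^1\times O_n$. On that closed annulus $\phi_n$ preserves heights, so the orbit has $1$ as an eigenvalue. Hence the original orbit is not hyperbolic. In both cases Katok's theorem shows that $f$ has zero entropy. ∎

**Proof of Theorem 0.1.** Let $E=Q$ be the Hilbert cube, and take the annulus case. Then $f$ is the identity outside the annulus $|y|<3/8$. The supports of the measures $\mu(\gamma)$ lie in this annulus, since all passes of $f$ do. Embed the annulus $|y|\le2/5$ in a disk in $M$, and extend $f$ by the identity. The extension is $C^\infty$ and has zero entropy. By Proposition 4.1 (a) and the compactness of $Q$, the map $\mu$ embeds $Q$ in $\mathcal S(M,f)$. ∎

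**Proof of Theorem 0.2.** It is clear that (c) implies (a), and Lemma 1.1 shows that (a) implies (b). Assume (b).

If $E$ is nonempty, take the torus case. Since $Q$ is compact, $\mu$ is a homeomorphism onto its image. By Proposition 4.1, every minimal set of $f$ is strictly ergodic, $\mathcal S(\mathbb T^2,f)=\mu(E)$, and $f$ has no periodic points and zero entropy.

If $E$ is empty, use Furstenberg's analytic diffeomorphism of $\mathbb T^2$ that is minimal but not uniquely ergodic ([F]). It has no strictly ergodic set and no periodic point, and its entropy is zero by Katok's theorem. ∎

**Proof of Corollary 0.3.** The first statement is the implication from (a) to (c) in Theorem 0.2. For the second, a Polish space embeds in the Hilbert cube as a $G_\delta$ set, and every such set is an $F_{\sigma\delta}$. ∎

**Remarks.**

**(4.a)** The sets in Proposition 4.1 are not shown to be Denjoy minimal sets. We do not know whether a weak three-dimensional ball consisting of Denjoy minimal sets forces positive entropy on a surface.

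**(4.b)** The vertical moves are realized through the strong contraction $Z_B^{-m}$, and their cutoffs are flat. So the construction gives neither area-preserving nor real-analytic examples. We do not settle the conjecture in either of those classes.
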